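\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem*{theo}{Theorem}
\newtheorem*{conje}{Conjecture}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\St}{\mathrm{St}}
\newcommand{\CC}{\mathbb{C}}

\title{Distinction of the Steinberg representation of $GL(n,D)$\\ by induction on $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Chommaux's theorem, which settles the conjecture of Prasad and Takloo-Bighash for the Steinberg representations of $GL(n,D)$. The proof is a reduction from $n$ to $n-2$. It is the same for all division algebras $D$, and no period integral has to be continued or evaluated.
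\end{abstract}

\section*{Introduction}

Throughout, $E/F$ is a quadratic extension of non-archimedean local fields of characteristic different from $2$, with arbitrary residual characteristic, and $D$ is a division algebra with center $F$ and index $d$. We take $n\geq 1$ with $nd$ even, and fix an $F$-embedding of $E$ in $\mathcal{M}_n(D)$. We write $G=GL(n,D)$, and $H$ for the centralizer of $E$ in $G$. These groups carry reduced norms $N_{rd,F}:G\to F^\times$ and $N_{rd,E}:H\to E^\times$, and a character $\mu$ of $E^\times$ gives the character $\tilde\mu=\mu\circ N_{rd,E}$ of $H$. A representation $\pi$ of $G$ is called \emph{$\tilde\mu$-distinguished} if $\Hom_H(\pi,\tilde\mu)\neq0$, and \emph{$H$-distinguished} if this holds for $\mu=1$. With $\omega_{E/F}$ the quadratic character attached to $E/F$, Prasad and Takloo-Bighash made the following prediction.

\begin{conje}[\cite{PTB}, Conjecture 1]
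Suppose that $\pi$ is irreducible, has a generic Jacquet--Langlands transfer to $GL(nd,F)$, and has central character $\mu^{nd/2}|_{F^\times}$. If $\pi$ is $\tilde\mu$-distinguished, then:
\begin{enumerate}
\item its Langlands parameter has image in $GSp_{nd}(\CC)$, with similitude factor $\mu|_{F^\times}$;
\item $\epsilon(\frac12,\pi\otimes\Ind_E^F(\mu^{-1}))=(-1)^n\,\omega_{E/F}(-1)^{nd/2}\,\mu(-1)^{nd/2}$.
\end{enumerate}
For $\pi$ in the discrete series, the converse holds as well.
\end{conje}

Let $\St(n,1)$ be the Steinberg representation of $G$, and $\St(n,\chi)$ its twist by $\chi\circ N_{rd,F}$. We give a new proof of the following results of Chommaux \cite{Cho}.

\begin{theo}
The space $\Hom_H(\St(n,1),\tilde\mu)$ has dimension at most one. It is non-zero exactly in the following cases:
\begin{itemize}
\item $n$ is even, $\mu|_{F^\times}=1$ and $\mu\neq1$;
\item $n$ is odd (so that $d$ is even) and $\mu=1$.
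\end{itemize}
\end{theo}

\begin{theo}
The conjecture, including its converse part, holds for $\St(n,1)$. Moreover, $\St(n,\chi)$ is $H$-distinguished exactly when its parameter is symplectic and its base change to $E$ has root number $(-1)^n$.
\end{theo}

The proof in \cite{Cho} is modelled on Matringe's treatment of Galois pairs \cite{Mat17}. Separately for $d$ even and $d$ odd, it describes $P\backslash G/H$ for all standard parabolic subgroups $P$ and compares the associated modulus characters. It then obtains a linear form from the results of Blanc and Delorme \cite{BD} and from Bernstein's continuation principle. The case of $\mu=1$ with $n$ even is excluded by evaluating a period, which for $d$ even is a Godement--Jacquet zeta integral. Other cases of the conjecture have since been obtained with relative trace formulas and intertwining periods, see \cite{Xue,SX,XY,Mat25}. For general symmetric pairs in odd residual characteristic, Wang and Zou \cite{WZ} study the Steinberg representation through the Bruhat--Tits building.

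\paragraph{}Our argument looks only at lines and planes of $V=D^n$. The Steinberg representation $\St(V)$ is the cokernel of a map $I_2\to I_1$, where $I_k$ is the space of sections of the bundle $U\mapsto \St(V/U)$ on the subspaces of dimension $k$. On the open $H$-orbit of lines, Frobenius reciprocity produces a Jacquet module of $\St(V/U)$. The modulus characters cancel, and what remains is the same problem for $n-2$. No other orbit of lines or planes contributes, unless $n=2$ and $\mu=1$. That case is settled by a short duality argument.

Several ingredients come from earlier work. The plan of constructing a form on an induced representation, and then showing that it descends to the Steinberg quotient, is that of \cite{Mat17,Cho}. The appearance of Jacquet modules along orbits is a general feature of Mackey theory for symmetric pairs \cite{Off}. Lemma \ref{extension}, which replaces meromorphic continuation, is an elementary case of a known vanishing principle for Ext groups \cite[\S2]{Yan}. Hong and Sun \cite{HS} use such vanishing to extend equivariant distributions, and Yang \cite{Yan} uses it for the discrete series of two other symmetric pairs. Homological methods are applied to Steinberg representations in rank one by Broussous \cite{Bro}. What we add is the reduction from $n$ to $n-2$ and the treatment of the remaining case without a period computation. No result on distinction from these papers is used.

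Section \ref{general} contains the standard facts on which we rely, and the extension lemma. The reduction is carried out in Section \ref{reduction} and the remaining case is treated in Section \ref{rankone}. Section \ref{conjecture} deduces the theorems.

\paragraph{Notation}
Representations are smooth and complex, and $\pi^\vee$ is the contragredient of $\pi$. Compact induction $\ind$ and Jacquet modules $\pi_N$ are not normalized. If $S=M\ltimes N$ with $M$ reductive and $N$ unipotent, the modulus character of $S$ is
$$\delta_S(s)=\big|{\det}_F(\mathrm{Ad}(s)\mid \Lie N)\big|_F .$$
We fix a uniformizer $\varpi$ of $F$. Vector spaces over $D$ are right vector spaces of finite dimension, and their dimensions are counted over $D$.

\section{General results}\label{general}

We first recall Frobenius reciprocity \cite[2.25--2.29]{BZ76} and Mackey theory \cite[Theorem 5.2]{BZ77}. For a parabolic subgroup $P$ of $G$, we view $\ind_P^G\sigma$ as the space of smooth sections of an equivariant bundle on $G/P$, with fibre $\sigma_x$ at $x$.

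\begin{prop}\label{mackey}
Suppose that $H$ has finitely many orbits $O_1,\dots,O_r$ on $G/P$, numbered so that each union $O_1\cup\dots\cup O_i$ is open. Let $S_i$ be the stabilizer in $H$ of a point $x_i\in O_i$. The sections supported in these unions form an $H$-stable filtration of $\ind_P^G\sigma$, with successive quotients $\ind_{S_i}^H\sigma_{x_i}$, and
$$\Hom_H(\ind_{S_i}^H\sigma_{x_i},\tilde\mu)\simeq\Hom_{S_i}(\sigma_{x_i},\delta_{S_i}\tilde\mu).$$
\end{prop}

We call the last space the \emph{contribution} of $O_i$. The dimension of $\Hom_H(\ind_P^G\sigma,\tilde\mu)$ is at most the sum of the dimensions of the contributions.

\paragraph{}Let $V$ be a $D$-vector space of dimension $n$. Let $C(V)$ be the space of locally constant functions on the set of complete flags $0\subset V_1\subset\dots\subset V_n=V$. For $1\leq i<n$, let $C_i(V)$ be the subspace of functions which do not depend on $V_i$. The Steinberg representation of $GL(V)$ is
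$$\St(V)=C(V)\Big/\sum_{1\leq i<n}C_i(V).$$
Thus $\St(n,1)=\St(D^n)$, and $\St(V)=\CC$ if $n\leq1$. The next facts are classical; see \cite[\S9]{Zel} for $D=F$, and \cite[\S\S2--3]{Tad} and \cite[\S7]{MS} for general $D$.

\begin{prop}\label{steinberg}
The representation $\St(V)$ is irreducible and self-contragredient, and it is infinite dimensional if $n\geq2$. If $P$ is the stabilizer in $GL(V)$ of a subspace $U$, and $N$ is its unipotent radical, then
$$\St(V)_N\simeq\delta_P\otimes\big(\St(U)\boxtimes\St(V/U)\big).$$
\end{prop}

The following lemma extends linear forms across a closed orbit.

\begin{lem}\label{extension}
Let $Q=MN$ be a parabolic subgroup of $H$, let $\rho$ be a representation of $M$, and let
$$0\to\pi_0\to\pi\to\ind_Q^H\rho\to0$$
be an exact sequence of representations of $H$. Suppose that a central element $z$ of $M$ acts trivially on $\rho$ and satisfies $\delta_Q(z)\tilde\mu(z)\neq1$. Then every $\ell\in\Hom_H(\pi_0,\tilde\mu)$ extends to an element of $\Hom_H(\pi,\tilde\mu)$.
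\end{lem}

\begin{proof}
We may assume that $\ell\neq0$ and, after dividing by $\ker\ell$, that $\pi_0=\tilde\mu$. With $\rho'=\delta_Q\rho^\vee$, the contragredient sequence is
$$0\to\ind_Q^H\rho'\to\pi^\vee\to\tilde\mu^{-1}\to0 .$$
Apply the Jacquet functor, which is exact, and push out along the map $(\ind_Q^H\rho')_N\to\rho'$ given by evaluation at $1$. We get an exact sequence $0\to\rho'\to\mathcal{E}\to\tilde\mu^{-1}\to0$ of representations of $M$. It splits, because $z$ acts on its two ends by the distinct scalars $\delta_Q(z)$ and $\tilde\mu(z)^{-1}$.

Evaluation at $1$ therefore extends to a $Q$-map $\pi^\vee\to\rho'$. By Frobenius reciprocity, this gives an $H$-equivariant retraction $\pi^\vee\to\ind_Q^H\rho'$. Its kernel maps isomorphically onto $\tilde\mu^{-1}=\pi_0^\vee$, so it contains the required extension of $\ell$.
\end{proof}

\section{Reduction from $n$ to $n-2$}\label{reduction}

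\subsection{Preliminaries}

Write $E=F[j]$ with $j^2\in F^\times$. Through the embedding of $E$, the space $V=D^n$ is a module over the simple algebra $R=D\otimes_FE$, and its submodules are the $j$-stable subspaces. Since $R$ is simple, submodules have complements, modules of equal dimension are isomorphic, and there is a non-zero map between any two non-zero modules.

For a module $W$ we put $H(W)=\Aut_R(W)$, so that $H=H(V)$. The character $\mu\circ N_{rd,E}$ of $H(W)$ is again written $\tilde\mu$; this is compatible with direct sums of modules. If $W$ has dimension $r$, we set
$$m_r=\dim_\CC\Hom_{H(W)}(\St(W),\tilde\mu).$$

Let $U$ be a subspace with $U\cap jU=0$. Then $U\oplus jU$ is the module $U\otimes_FE$, and its endomorphism algebra is $\End_D(U)\otimes_FE$. Hence the stabilizer of $U$ in $H(U\oplus jU)$ is $GL(U)$, and
\begin{equation}\label{norm}
\tilde\mu|_{GL(U)}=\mu\circ N_{rd,F}.
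\end{equation}
We also recall that reduced norms over non-archimedean local fields are surjective.

\subsection{Orbits of $H$ on subspaces}

Let $U$ be a subspace of $V$ with $0<\dim U<n$, and let $S$ be its stabilizer in $H$. The space $U_0=U\cap jU$ is a submodule. Choose a complementary submodule $V'$ in $V$, and put $U_1=U\cap V'$. Then $U_1\cap jU_1\subset U_0\cap V'=0$. Choosing a submodule $W$ complementary to $U_1\oplus jU_1$ in $V'$, we obtain
\begin{equation}\label{decomposition}
U=U_0\oplus U_1,\qquad V=U_0\oplus(U_1\oplus jU_1)\oplus W .
\end{equation}

\begin{prop}\label{orbits}
The $H$-orbit of $U$ is determined by $\dim U$ and $\dim U_0$. Moreover
$$S=\big(H(U_0)\times GL(U_1)\times H(W)\big)\ltimes N,$$
where $N$ is the unipotent radical of the parabolic subgroup $Q$ of $H$ which stabilizes the flag $U_0\subset U+jU$.
\end{prop}

\begin{proof}
The two dimensions determine the modules $U_0$ and $W$ and the vector space $U_1$ up to isomorphism, so the first claim follows from \eqref{decomposition}. Clearly $S\subset Q$. We have $N\subset S$, because $N$ preserves $U_0$ and acts trivially on $(U+jU)/U_0$. Finally, an element of the Levi subgroup $H(U_0)\times H(U_1\oplus jU_1)\times H(W)$ of $Q$ preserves $U$ if and only if it preserves $U_1$.
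\end{proof}

The conditions $\dim(U\cap jU)\leq a$ are open, so Proposition \ref{mackey} applies to each Grassmannian of $V$, with the orbits numbered by increasing $\dim U_0$.

\begin{prop}\label{contribution}
Suppose that $\mu|_{F^\times}$ is unitary.
\begin{enumerate}
\item If $U_0\neq0$, let $z\in S$ act by $\varpi$ on $U_0$ and by $1$ on $V'$. Then $z$ acts trivially on $V/U$, and $\delta_S(z)\tilde\mu(z)\neq1$. In particular $\Hom_S(\St(V/U),\delta_S\tilde\mu)=0$.
\item If $U_0=0$, then
$$\Hom_S(\St(V/U),\delta_S\tilde\mu)\simeq\Hom_{GL(U)\times H(W)}(\St(U)\boxtimes\St(W),\tilde\mu).$$
\end{enumerate}
\end{prop}

\begin{proof}
1. The element $z$ is trivial on $V/U$ because $(z-1)V\subset U_0\subset U$. In the decomposition
$$\Lie N=\Hom_R(V',U_0)\oplus\Hom_R(W,U_1\oplus jU_1),$$
it acts by $\varpi$ on the first summand and trivially on the second. The first summand is non-zero, since $0\neq U_0\neq V$. Thus $\delta_S(z)<1$. On the other hand $|\tilde\mu(z)|=1$, as $N_{rd,E}(z)$ is a power of $\varpi$.

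2. Here $V/U\simeq jU\oplus W$. Let $P'$ be the stabilizer of $jU$ in $GL(V/U)$, and $N'$ its unipotent radical. Then
$$N=1+\Hom_R(W,U\oplus jU),\qquad N'=1+\Hom_D(W,jU).$$
A $D$-linear map $W\to U\oplus jU$ has the form $w\mapsto a(w)+jb(w)$ with $a,b\in\Hom_D(W,U)$, and it commutes with $j$ if and only if $a=b\circ j$. So the action of $S$ on $V/U$ induces an isomorphism $N\simeq N'$, compatible with conjugation by $S$. It follows that $\delta_S$ is the pull-back of $\delta_{P'}$. By Proposition \ref{steinberg}, after identifying $jU$ with $U$ through $j$,
$$\St(V/U)_N=\St(V/U)_{N'}\simeq\delta_S\otimes\big(\St(U)\boxtimes\St(W)\big)$$
as representations of $GL(U)\times H(W)$. Since $\delta_S\tilde\mu$ is trivial on $N$, the claim follows by cancelling $\delta_S$.
\end{proof}

\subsection{Distinguished Steinberg representations}

Let $n\geq2$. For $k=1,2$, let $P_k$ be the stabilizer in $G$ of a subspace $U$ of dimension $k$, and set
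$$I_k=\ind_{P_k}^G\St(V/U).$$
When $n=2$, the representation $I_2$ is the trivial character of $G$.

\begin{lem}\label{presentation}
There is an exact sequence $I_2\to I_1\to\St(V)\to0$ of representations of $G$.
\end{lem}

\begin{proof}
Write $C=C(V)$ and $C_i=C_i(V)$. Grouping the flags according to $V_1$ gives $C=\ind_{P_1}^GC(V/V_1)$. Grouping them according to $V_2$ gives $C_1=\ind_{P_2}^GC(V/V_2)$. As induction is exact,
$$I_1=C\Big/\sum_{i\geq2}C_i,\qquad I_2=C_1\Big/\sum_{i\geq3}(C_1\cap C_i).$$
The inclusion $C_1\subset C$ thus induces a map $I_2\to I_1$ with cokernel $\St(V)$.
\end{proof}

\begin{prop}\label{recursion}
Let $n\geq2$.
\begin{enumerate}
\item If $\mu|_{F^\times}\neq1$, then $m_n=0$.
\item If $\mu|_{F^\times}=1$ and $(n,\mu)\neq(2,1)$, then $m_n=m_{n-2}$.
\end{enumerate}
\end{prop}

\begin{proof}
An element $t\in F^\times$ acts trivially on $\St(V)$, while $\tilde\mu(t)=\mu(t)^{nd/2}$. So $m_n=0$ unless $\mu|_{F^\times}$ is unitary, which we now assume. Note that $(n,\mu)\neq(2,1)$ in both parts of the statement.

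We first show that $\Hom_H(I_2,\tilde\mu)=0$. If $n=2$, this holds because $\tilde\mu\neq1$. If $n\geq3$, we apply Proposition \ref{contribution} to a plane $U$. Its orbit contributes nothing if $U_0\neq0$. It also contributes nothing if $U_0=0$, because $\St(U)$ is irreducible and infinite dimensional, and so has no character of $GL(U)$ as a quotient. Lemma \ref{presentation} now gives
$$\Hom_H(\St(V),\tilde\mu)\simeq\Hom_H(I_1,\tilde\mu).$$

We turn to the orbits of lines. Since $n\geq2$ and $j\notin F$, some line $U$ is not $j$-stable. Such lines form one open orbit; let $I_1^\circ\subset I_1$ be the space of sections supported on it. The $j$-stable lines, if there are any, form one closed orbit. By Proposition \ref{orbits}, the stabilizer of such a line $L$ is a parabolic subgroup $Q$ of $H$, whose unipotent radical acts trivially on $V/L$, and we have
$$I_1/I_1^\circ\simeq\ind_Q^H\St(V/L).$$
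The element $z$ of Proposition \ref{contribution} is central in the Levi subgroup of $Q$. Hence the restriction map
$$\Hom_H(I_1,\tilde\mu)\to\Hom_H(I_1^\circ,\tilde\mu)$$
is injective by the first part of that proposition, and surjective by Lemma \ref{extension}. The second part of the proposition, applied to the line $U$, then yields
$$\Hom_H(\St(V),\tilde\mu)\simeq\Hom_{D^\times\times H(W)}(1\boxtimes\St(W),\tilde\mu),\qquad\dim W=n-2 .$$
By \eqref{norm}, the character $\tilde\mu$ is trivial on $D^\times=GL(U)$ if and only if $\mu|_{F^\times}=1$. Both claims follow.
\end{proof}

\section{Case $n=2$ and $\mu=1$}\label{rankone}

Here we realize the Steinberg representation inside the space of smooth measures on the projective line, which has an obvious invariant linear form, the total mass.

\begin{prop}\label{exception}
If $n=2$ and $\mu=1$, then $m_2=0$.
\end{prop}

\begin{proof}
Let $\mathcal{D}=C(V)^\vee=\ind_{P_1}^G\delta_{P_1}$. Evaluation on the constant function $1$ is a non-zero $G$-invariant linear form $e$ on $\mathcal{D}$, and $\ker e=\St(V)^\vee\simeq\St(V)$.

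We claim that $\Hom_H(\mathcal{D},1)=\CC e$. The open orbit of lines contributes at most one dimension, since the fibres are one dimensional. Suppose that there is a $j$-stable line $U$, with stabilizers $P$ in $G$ and $S$ in $H$, and take $V'$ and $z$ as in Proposition \ref{contribution}. Over $F$, the space $\Hom_D(V',U)\simeq D$ has dimension $d^2$. Its subspace $\Hom_R(V',U)$ is isomorphic to the centralizer of $E$ in $D$, and has dimension $d^2/2$. Therefore
$$\delta_P(z)=|\varpi|_F^{d^2}\neq|\varpi|_F^{d^2/2}=\delta_S(z),$$
and the contribution $\Hom_S(\delta_P,\delta_S)$ of the closed orbit is zero. This proves the claim.

Now let $\ell$ be an $H$-invariant linear form on $\ker e$. Choose $\nu\in\mathcal{D}$ with $e(\nu)=1$, and put $c(h)=\ell(h\nu-\nu)$ for $h\in H$. The identity
$$hh'\nu-\nu=h(h'\nu-\nu)+(h\nu-\nu)$$
shows that $c:H\to(\CC,+)$ is a homomorphism. It is locally constant, so it vanishes on all compact subgroups. It also vanishes on $F^\times$, which acts trivially on $\mathcal{D}$. As $H$ is a general linear group over a division algebra, the Cartan decomposition shows that $F^\times$ and the compact subgroups generate a subgroup of finite index. Hence $c=0$.

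It follows that the extension of $\ell$ to $\mathcal{D}=\ker e\oplus\CC\nu$ which vanishes at $\nu$ is $H$-invariant. By the claim it is a multiple of $e$, and so $\ell=0$.
\end{proof}

\section{The conjecture of Prasad and Takloo-Bighash}\label{conjecture}

We can now solve the recursion.

\begin{thm}\label{main}
The space $\Hom_H(\St(n,1),\tilde\mu)$ has dimension one in the following cases, and is zero otherwise:
\begin{itemize}
\item $n$ is even, $\mu|_{F^\times}=1$ and $\mu\neq1$;
\item $n$ is odd and $\mu=1$.
\end{itemize}
\end{thm}

\begin{proof}
For $n=1$ the Steinberg representation is trivial, so $m_1=1$ if $\mu=1$, and $m_1=0$ otherwise. Let $n\geq2$. By Proposition \ref{recursion} we may assume that $\mu|_{F^\times}=1$, and then $m_n=m_1$ for $n$ odd and $m_n=m_2$ for $n$ even. If $\mu\neq1$, the same proposition gives $m_2=m_0=1$. If $\mu=1$, Proposition \ref{exception} gives $m_2=0$.
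\end{proof}

Put $s(\mu)=-1$ if $\mu=1$, and $s(\mu)=1$ otherwise. Theorem \ref{main} shows that
\begin{equation}\label{criterion}
\St(n,1)\text{ is $\tilde\mu$-distinguished}\iff\mu|_{F^\times}=1\ \text{ and }\ s(\mu)=(-1)^n .
\end{equation}
The two remaining theorems translate this criterion into Galois terms. Let $Sp(r)$ be the irreducible algebraic representation of $SL(2,\CC)$ of dimension $r$, which is symplectic for $r$ even. The Langlands parameter of $\St(n,\chi)$ is the representation $\chi\otimes Sp(nd)$ of $W_F\times SL(2,\CC)$, where $W_F$ is the Weil group.

\begin{thm}\label{ptb}
Suppose that $\mu^{nd/2}|_{F^\times}=1$, so that in particular $\mu(-1)^{nd/2}=1$. Then $\pi=\St(n,1)$ is $\tilde\mu$-distinguished if and only if both of the following hold:
\begin{enumerate}
\item its Langlands parameter has image in $GSp_{nd}(\CC)$, with similitude factor $\mu|_{F^\times}$;
\item $\epsilon(\frac12,\pi\otimes\Ind_E^F(\mu^{-1}))=(-1)^n\,\omega_{E/F}(-1)^{nd/2}$.
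\end{enumerate}
\end{thm}

\begin{thm}\label{basechange}
For a character $\chi$ of $F^\times$, the representation $\St(n,\chi)$ is $H$-distinguished exactly when its parameter is symplectic and its base change to $E$ satisfies $\epsilon(\frac12,BC_E(\St(n,\chi)))=(-1)^n$.
\end{thm}

Both rest on one well-known computation of root numbers.

\begin{lem}\label{root}
Let $K$ be a non-archimedean local field, $\tau$ a semisimple self-dual representation of $W_K$ of finite dimension, and $r$ an even positive integer. For every non-trivial additive character $\psi$ of $K$,
$$\epsilon(\tfrac12,\tau\otimes Sp(r),\psi)=(\det\tau)(-1)^{r/2}\cdot(-1)^{\dim\tau^{W_K}} .$$
\end{lem}

\begin{proof}
Let $I$ be the inertia group and $\mathrm{Fr}$ a geometric Frobenius element. By \cite[\S\S3.4, 4.1]{Tat} (see also \cite[\S5]{GGP}),
$$\epsilon(\tfrac12,\tau\otimes Sp(r),\psi)=\epsilon(\tfrac12,\tau,\psi)^r\det(-\mathrm{Fr}\mid\tau^I)^{r-1},\qquad \epsilon(\tfrac12,\tau,\psi)^2=(\det\tau)(-1).$$
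As $\tau^I$ is self-dual, the eigenvalues of $\mathrm{Fr}$ on it other than $\pm1$ occur in pairs $\alpha,\alpha^{-1}$. So $\det(-\mathrm{Fr}\mid\tau^I)=(-1)^a$, where $a=\dim\tau^{W_K}$ is the multiplicity of the eigenvalue $1$. Since $r-1$ is odd, the formula follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ptb}]
The parameter of $\pi$ is symplectic and trivial on $W_F$, so the first condition amounts to $\mu|_{F^\times}=1$. Assume that this holds. Then $\mu^{-1}$ is the Galois conjugate of $\mu$, so $\tau=\Ind_E^F(\mu^{-1})$ is self-dual. Its determinant is $\omega_{E/F}\cdot\mu^{-1}|_{F^\times}=\omega_{E/F}$. By Frobenius reciprocity, $\tau^{W_F}$ has dimension $1$ if $\mu=1$, and is zero otherwise. Lemma \ref{root} gives
$$\epsilon(\tfrac12,\pi\otimes\Ind_E^F(\mu^{-1}))=\omega_{E/F}(-1)^{nd/2}\,s(\mu).$$
The second condition thus reads $s(\mu)=(-1)^n$, and we conclude by \eqref{criterion}.
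\end{proof}

\begin{proof}[Proof of Theorem \ref{basechange}]
Put $\mu=\chi^{-1}\circ N_{E/F}$. On $H$ we have $N_{rd,F}=N_{E/F}\circ N_{rd,E}$, so $\St(n,\chi)$ is $H$-distinguished if and only if $\St(n,1)$ is $\tilde\mu$-distinguished. The parameter $\chi\otimes Sp(nd)$ is symplectic if and only if $\chi^2=1$, that is, $\mu|_{F^\times}=1$. In that case $\mu^2=1$ and $\mu(-1)=1$, and the base change has parameter $\mu\otimes Sp(nd)$. Its root number is $s(\mu)$, by Lemma \ref{root} with $K=E$. We again conclude by \eqref{criterion}.
\end{proof}

\end{document}
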